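\documentclass[10pt,reqno,oneside,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[paper=a4paper]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Autgr}{Aut_{gr}}
\newcommand{\hash}{\mathbin{\#}}
\newcommand{\ol}{\overline}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\title[An Elementary Proof of Auslander's Theorem in Dimension 2]{An Elementary Proof of Auslander's Theorem for Two-Dimensional Artin-Schelter Regular Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16S35, 16W22, 16E65.}

\begin{document}

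\begin{abstract}
Let $A$ be an Artin-Schelter regular algebra of dimension 2 and let $G$ be a finite group of graded automorphisms of $A$, none of which is a quasi-reflection. A theorem of Crawford states that the natural map $A \hash G \to \End_{A^G}(A)$ is bijective. We give a short proof which works directly from the defining relation of $A$. It requires no classification of the groups, no homological algebra and no dimension theory, and the hardest case reduces to three applications of one geometric series.
\end{abstract}
\maketitle

\section{Introduction}
\noindent We work over an algebraically closed field $\Bbbk$ of characteristic 0. If a finite group $G$ acts on a $\Bbbk$-algebra $A$, then the skew group algebra acts on $A$ through the \emph{Auslander map}
\begin{align*}
\phi : A \hash G \to \End_{A^G}(A), \quad \phi(ag)(b) = a (g \cdot b).
\end{align*}
Auslander \cite{aus} showed that $\phi$ is bijective when $A$ is a polynomial ring and $G$ is a linear group without reflections. For an Artin-Schelter (AS) regular algebra, the role of reflections is taken by \emph{quasi-reflections}, and a finite group with no quasi-reflections is called \emph{small}. Our purpose is to give a simple proof of the following result, which is due to Crawford and builds on work of Chan--Kirkman--Walton--Zhang \cite{ckwz}.

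\begin{thm}[{\cite[Theorem 1.3]{crawford}}] \label{mainthm}
If $A$ is AS regular of dimension $2$ and $G \leqslant \Autgr(A)$ is small, then $\phi$ is an isomorphism.
\end{thm}

We know of two earlier proofs. Both depend on a criterion of Bao--He--Zhang \cite[Theorem 0.3]{bhz}: for $A$ noetherian, AS regular and GK-Cohen-Macaulay of GK dimension at least 2, the map $\phi$ is bijective exactly when $\GKdim (A \hash G)/I \leqslant \GKdim A - 2$, where $I$ is the ideal generated by $\sum_{g \in G} g$. They differ in how this inequality is obtained.
\begin{itemize}
\item Crawford \cite[Sections 3 and 4]{crawford} lists the small groups up to conjugacy for noncommutative $A$, and then calculates in $A \hash G$ for each of them. Most of the work concerns a two-parameter family acting on $\Bbbk_{-1}[u,v]$.
\item Li--Zhu \cite[Theorem 3.7, Corollary 3.9]{lizhu} bound the order of the pole at $t=1$ of the Hilbert series of $(A \hash G)/I$. For this they use the theorem of Jing--Zhang on traces of automorphisms of modules over algebras of finite global dimension \cite{jing}, and the theorem of Stephenson--Zhang which identifies that order with the GK dimension \cite{sz}. Their result is valid in all dimensions $\geqslant 2$.
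\end{itemize}
In a related direction, Sciandra \cite{sciandra} has recently proved the corresponding isomorphism for semisimple Hopf actions with trivial homological determinant, a condition which small groups need not satisfy.

The proof below is confined to dimension 2, but it uses none of these results. The only fact about regular algebras that we quote is their presentation by two generators $u,v$ and one relation. There are two steps. First, we deduce from the relation that $\phi$ is bijective as soon as $I$ contains a power of $u$ and a power of $v$. Second, we exhibit such powers. What makes a classification unnecessary is the observation that, for noncommutative $A$, smallness is a statement about the stabilisers of the three elements $u$, $v$ and $uv$. A geometric series converts the sum over a group into the sum over the stabiliser of an eigenvector, so these three elements take us from $G$ down to the trivial group.

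Several ingredients have precedents. The geometric series (Lemma \ref{averaging}) is used for cyclic diagonal groups in \cite[Theorem 4.3]{crawford}, and identities of this kind are studied by He--Zhang \cite{hezhang} under the name of pertinent sequences. The idea of first placing a power of $uv$ in $I$ also occurs in \cite[Lemma 4.7]{crawford}. Proposition \ref{criterion} is a special case of the criterion of \cite{bhz}, and our proof of it is an explicit form of the grade argument of Buchweitz \cite[Proposition 2.9]{buch}. For the commutative plane we use the elimination from Dedekind's lemma on independence of characters; compare \cite{won}.

For completeness, we also check the converse of Theorem \ref{mainthm}, which is left open in \cite{crawford}. It can alternatively be obtained by combining results of \cite{won} and \cite{stc}.

\medskip
\noindent \textbf{Organisation of the paper.} Section \ref{prelimsec} sets up notation, and Section \ref{qrefsec} identifies the quasi-reflections. Theorem \ref{mainthm} is proved in Section \ref{auslandersec}, and its converse in Section \ref{conversesec}.

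\section{Preliminaries} \label{prelimsec}

\subsection{Conventions}
The letter $G$ always denotes a finite subgroup of $\Autgr(A)$, and $n = |G|$. We put
\begin{align*}
S = A \hash G = \bigoplus_{g \in G} Ag = \bigoplus_{g \in G} gA, \qquad E = \End_{A^G}(A),
\end{align*}
where $ga = (g \cdot a)g$ in $S$, and $A$ is regarded as a right $A^G$-module. For a subgroup $H \leqslant G$, let $\ol{H} = \sum_{h \in H} h \in S$. Let $I$ be the two-sided ideal of $S$ generated by $\ol{G}$. Since $g \ol{G} = \ol{G} = \ol{G} g$ for all $g \in G$, this ideal is spanned by the elements $a \ol{G} b$ with $a,b \in A$.

\subsection{Definitions and Basic Facts}
The AS regular algebras of dimension 2 which are generated in degree 1 are the algebras
\begin{align}
A = \Bbbk \langle u,v \rangle / \langle vu - uw \rangle, \label{relation}
\end{align}
where either $w = qv$ with $q \in \Bbbk^\times$, giving the \emph{quantum plane} $\Bbbk_q[u,v]$, or $w = v+u$, giving the \emph{Jordan plane} $\Bbbk_J[u,v]$; see \cite{as}. As in \cite{crawford}, we take $A$ to be one of these. Other gradings need only a few extra lines, which are given in Section \ref{weightedsec}.

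Being an Ore extension of $\Bbbk[u]$, the algebra $A$ is a domain with basis $\{u^i v^j \mid i,j \geqslant 0\}$. The relation shows that $Au = uA$ and $A/Au = \Bbbk[v]$, and that $w \notin Au$.

\begin{defn}
The \emph{trace} of $g \in \Autgr(A)$ is the series $\Tr_A(g) = \sum_{i \geqslant 0} \tr(g|_{A_i}) t^i$. In dimension 2, one calls $g$ a \emph{quasi-reflection} if $\Tr_A(g)^{-1} = (1-t)p(t)$ for a polynomial $p$ with $p(1) \neq 0$. The group $G$ is \emph{small} if none of its elements is a quasi-reflection.
\end{defn}

\section{Quasi-Reflections of AS Regular Algebras of Dimension 2} \label{qrefsec}
\noindent Call $g \in G$ \emph{diagonal} if it preserves the lines $\Bbbk u$ and $\Bbbk v$, and \emph{antidiagonal} if it exchanges them. The two calculations in this section are standard (compare \cite[Section 3]{crawford}); we include them so that the proof is complete.

\begin{lem} \label{shape}
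If $A$ is not commutative and $g \in G$, then either $g$ is diagonal, or $A = \Bbbk_{-1}[u,v]$ and $g$ is antidiagonal.
\end{lem}
\begin{proof}
Write $g \cdot u = au+cv$ and $g \cdot v = bu+dv$, and apply $g$ to the relation. For $\Bbbk_q[u,v]$ with $q \neq 1$, the coefficients of $u^2$ and $v^2$ give $ab = cd = 0$. So $g$ is diagonal or antidiagonal, and in the second case the coefficient of $uv$ gives $q^2 = 1$. For $\Bbbk_J[u,v]$ we get $(ad-bc)u^2 = (au+cv)^2$. Thus $c = 0$ and $a = d$, and then $b = 0$ because $g$ has finite order.
\end{proof}

\begin{lem} \label{qref} \leavevmode
\begin{enumerate}
\item A diagonal element is a quasi-reflection if and only if it fixes exactly one of $u$ and $v$.
\item If $A = \Bbbk_{-1}[u,v]$, then an antidiagonal element has $uv$ as an eigenvector, and it is a quasi-reflection if and only if it fixes $uv$.
\end{enumerate}
\end{lem}
\begin{proof}
If $g \cdot u = au$ and $g \cdot v = dv$, then $\Tr_A(g) = (1-at)^{-1}(1-dt)^{-1}$, which gives (1). In (2), we have $g \cdot uv = \lambda uv$ for some scalar $\lambda$, since $vu = -uv$. As $g$ sends $\Bbbk u^i v^j$ to $\Bbbk u^j v^i$, only the lines $\Bbbk u^i v^i = \Bbbk (uv)^i$ contribute to the trace. Hence $\Tr_A(g) = (1 - \lambda t^2)^{-1}$.
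\end{proof}

\section{Auslander's Theorem} \label{auslandersec}
\noindent We begin by reducing Theorem \ref{mainthm} to a statement about $I$.

\begin{prop} \label{criterion}
If $u^m, v^m \in I$ for some $m$, then $\phi : S \to E$ is an isomorphism.
\end{prop}
\begin{proof}
For $s \in S$ and $a \in A$ we have $s a \ol{G} = \phi(s)(a) \ol{G}$. So if $\phi(s) = 0$ then $sI = 0$, whence $s u^m = 0$ and $s = 0$. We may therefore view $S$ as a subring of $E$. For $f \in E$ and $a \in A$, we write $fa$ for the product in $E$ and $f(a)$ for the value of $f$ at $a$.

The operator $\ol{G}$ takes values in $A^G$, so $f a \ol{G} b = f(a) \ol{G} b$ for all $f \in E$ and $a,b \in A$. Thus $EI \subseteq S$. All but finitely many of the monomials $u^i v^j$ lie in $I$, and so $E A_{\geqslant \ell} \subseteq S$ for some $\ell$. It now suffices to show that, for $f \in E$,
\begin{align}
fu, \, fv \in S \quad \Longrightarrow \quad f \in S. \label{descent}
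\end{align}
Indeed, \eqref{descent} turns $E A_{\geqslant i} \subseteq S$ into $E A_{\geqslant i-1} \subseteq S$, and after $\ell$ steps we reach $E \subseteq S$.

Suppose then that $fu, fv \in S$. By the relation, $(fu)w = (fv)u \in Su$. Now $S/Su$ is a free right module over the domain $A/Au$, in which $w$ is nonzero, so $fu = su$ for some $s \in S$. The element $fv - sv$ of $S$ then satisfies $(fv-sv)u = (fu-su)w = 0$, so $fv = sv$. Hence $f - s$ vanishes on $uA + vA = A_{\geqslant 1}$.

Finally, $A_{\geqslant 1}$ contains an invariant $z \neq 0$: otherwise it would be annihilated by $\ol{G}$, hence by $I$, hence by $u^m$. From $(f-s)(1) \, z = (f-s)(z) = 0$ we get $(f-s)(1) = 0$. Therefore $f = s$.
\end{proof}

The powers of $u$ and $v$ will come from the following identity.

\begin{lem} \label{averaging}
Let $x \in A$ be a common eigenvector for a subgroup $H \leqslant G$, and let $H_x = \{ h \in H \mid h \cdot x = x \}$. Then
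\begin{align*}
\sum_{j=1}^{n} x^{n-j} \, \ol{H} \, x^j = n \, x^n \, \ol{H_x}.
\end{align*}
\end{lem}
\begin{proof}
If $h \cdot x = \lambda x$, then $h$ contributes $(\lambda + \lambda^2 + \dots + \lambda^n) x^n h$ to the left hand side. As $\lambda^n = 1$, the sum in brackets is $n$ when $\lambda = 1$ and is $0$ otherwise.
\end{proof}

\subsection{Diagonal groups}

\begin{prop} \label{diag}
If $G$ is small and all of its elements are diagonal, then $u^n, v^n \in I$.
\end{prop}
\begin{proof}
By Lemma \ref{qref} (1), both $G_u$ and $G_v$ are trivial. Apply Lemma \ref{averaging} with $H = G$ and $x = u, v$.
\end{proof}

\subsection{Nondiagonal groups}

\begin{prop} \label{nondiag}
If $A = \Bbbk_{-1}[u,v]$ and $G$ is a small group containing an antidiagonal element, then $u^{4n}, v^{4n} \in I$.
\end{prop}
\begin{proof}
The diagonal elements form a subgroup $D$ of index 2. In particular $n$ is even, so $(uv)^n = \pm u^n v^n$ is central in $A$. By Lemma \ref{qref}, the element $uv$ is a common eigenvector for $G$, its stabiliser $K$ is contained in $D$, and $K_u = D_u = 1$.

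We use Lemma \ref{averaging} three times. Taking $(H,x) = (G,uv)$ gives $u^n v^n \ol{K} \in I$. Taking $(H,x) = (K,u)$ then gives
\begin{align*}
n \, u^{2n} v^n = \sum_{j=1}^n u^{n-j} \big( u^n v^n \ol{K} \big) u^j \in I.
\end{align*}
If $h \in G$ is antidiagonal, then $u^{2n} h u^n$ is a scalar multiple of $u^{2n} v^n h$, and so lies in $I$. Removing these terms from $u^{2n} \ol{G} u^n$ leaves $u^{2n} \ol{D} u^n \in I$. Lastly, taking $(H,x) = (D,u)$ gives
\begin{align*}
n \, u^{4n} = \sum_{j=1}^n u^{n-j} \big( u^{2n} \ol{D} u^n \big) u^j \in I.
\end{align*}
The hypotheses are symmetric in $u$ and $v$, so $v^{4n} \in I$ as well.
\end{proof}

\begin{prop} \label{comm}
If $A = \Bbbk[u,v]$ and $G$ is small, then $u^{n-1}, v^{n-1} \in I$.
\end{prop}
\begin{proof}
Let $1 \neq h \in G$. Since $h$ is diagonal in some basis of $A_1$, Lemma \ref{qref} (1) shows that $1-h$ is invertible on $A_1$. Choose $x \in A_1$ with $x - h \cdot x = u$. The map $s \mapsto sx - (h \cdot x)s$ preserves $I$. It multiplies the coefficient $a_g$ of $s = \sum_g a_g g$ by $g \cdot x - h \cdot x$, which is $u$ for $g = 1$ and $0$ for $g = h$. Applying one such map for each $h \neq 1$ therefore carries $\ol{G}$ to $u^{n-1}$. The same argument applies to $v$.
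\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Lemma \ref{shape}, one of Propositions \ref{diag}, \ref{nondiag} and \ref{comm} applies, and Proposition \ref{criterion} finishes the proof.
\end{proof}

\subsection{Other gradings} \label{weightedsec}
Theorem \ref{mainthm} does not require $A$ to be generated in degree 1. In general, an AS regular algebra of dimension 2 has homogeneous generators $u,v$ with $\deg u \leqslant \deg v$, and one relation, which is either $vu = quv$, or $vu = uv + u^{r+1}$ with $\deg v = r \deg u$; see \cite{stephenson}. If $\deg u = \deg v$, then dividing all degrees by this number does not change the quasi-reflections, and returns us to the case already treated.

Suppose that $\deg u < \deg v$. Then $G$ preserves $\Bbbk u$. By Maschke's theorem, after adding to $v$ an element of $\Bbbk[u]$ of the same degree, we may assume that $G$ also preserves $\Bbbk v$. The algebra is still of the form \eqref{relation}, now with $w \in qv + u\Bbbk[u]$ for some $q \in \Bbbk^\times$, and it has all of the properties listed after \eqref{relation}. Every element of $G$ is diagonal, with a trace of the form $(1-at^{\deg u})^{-1}(1-dt^{\deg v})^{-1}$, so Lemma \ref{qref} (1) remains true. The proofs of Propositions \ref{criterion} and \ref{diag} now apply unchanged.

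\section{The Converse} \label{conversesec}

\begin{prop}
If $A$ is AS regular of dimension $2$ and $G$ contains a quasi-reflection $g$, then $\phi$ is not surjective.
\end{prop}
\begin{proof}
It is enough to find $\sigma \in \Bbbk G$ and $0 \neq y \in A_{\geqslant 1}$ such that $\sigma \cdot A \subseteq yA$ and $\sigma \cdot y \in \Bbbk^\times y$. For then the rule $y f(a) = \sigma \cdot a$ defines an element $f \in E$ with $f(y) \in \Bbbk^\times$, whereas every element of $\phi(S)$ preserves $A_{\geqslant 1}$. After a change of generators, if necessary, there are two cases.

Suppose that $g$ is diagonal. Take $\sigma = 1-g$, and let $y$ be the one of $u,v$ which $g$ does not fix. If $y = v$, then applying $g$ to the relation shows that $w = qv$. So in either case $yA$ is a two-sided ideal, and $g$ acts trivially on $A/yA$, as required.

Suppose instead that $A = \Bbbk_{-1}[u,v]$ and that $g$ is antidiagonal and fixes $uv$. After rescaling $v$, we have $g \cdot u = v$ and $g \cdot v = -u$. Take $\sigma = (1-g)(1+g^2)$ and the central element $y = u^2 - v^2$, so that $\sigma \cdot y = 4y$. The image of $1+g^2$ is the subalgebra generated by $u^2$, $uv$ and $v^2$. Since $g$ fixes each of these modulo $yA$, we have $\sigma \cdot A \subseteq yA$.
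\end{proof}

\begin{thebibliography}{99}

\bibitem{as}
M.~Artin and W.~F. Schelter, \emph{Graded algebras of global dimension 3}, Advances in Mathematics \textbf{66} (1987), 171--216.

\bibitem{aus}
M.~Auslander, \emph{On the purity of the branch locus}, American Journal of Mathematics \textbf{84} (1962), 116--125.

\bibitem{bhz}
Y.-H. Bao, J.-W. He, and J.~J. Zhang, \emph{Pertinency of Hopf actions and quotient categories of Cohen-Macaulay algebras}, Journal of Noncommutative Geometry \textbf{13} (2019), 667--710.

\bibitem{buch}
R.-O. Buchweitz, \emph{Morita contexts, idempotents, and Hochschild cohomology, with applications to invariant rings}, Contemporary Mathematics \textbf{331} (2003), 25--53.

\bibitem{ckwz}
K.~Chan, E.~Kirkman, C.~Walton, and J.~J. Zhang, \emph{McKay correspondence for semisimple Hopf actions on regular graded algebras, I}, Journal of Algebra \textbf{508} (2018), 512--538.

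\bibitem{crawford}
S.~Crawford, \emph{Actions of small groups on two-dimensional Artin-Schelter regular algebras}, arXiv:1908.04898 (2019).

\bibitem{won}
J.~Gaddis, E.~Kirkman, W.~F. Moore, and R.~Won, \emph{Auslander's Theorem for permutation actions on noncommutative algebras}, Proceedings of the American Mathematical Society \textbf{147} (2019), 1881--1896.

\bibitem{hezhang}
J.-W. He and Y.~Zhang, \emph{Local cohomology associated to the radical of a group action on a noetherian algebra}, arXiv:1712.00657 (2017).

\bibitem{jing}
N.~Jing and J.~J. Zhang, \emph{On the trace of graded automorphisms}, Journal of Algebra \textbf{189} (1997), 353--376.

\bibitem{stc}
E.~Kirkman, J.~Kuzmanovich, and J.~J. Zhang, \emph{Shephard--Todd--Chevalley theorem for skew polynomial rings}, Algebras and Representation Theory \textbf{13} (2010), 127--158.

\bibitem{lizhu}
H.~Li and R.~Zhu, \emph{Pertinency, prime smash products, and Auslander isomorphisms for graded algebras}, arXiv:2612.03241 (2026).

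\bibitem{sciandra}
A.~Sciandra, \emph{The Auslander isomorphism for actions of semisimple Hopf algebras}, arXiv:2612.21196 (2026).

\bibitem{stephenson}
D.~R. Stephenson, \emph{Artin-Schelter regular algebras of global dimension three}, Journal of Algebra \textbf{183} (1996), 55--73.

\bibitem{sz}
D.~R. Stephenson and J.~J. Zhang, \emph{Growth of graded Noetherian rings}, Proceedings of the American Mathematical Society \textbf{125} (1997), 1593--1605.

\end{thebibliography}
\end{document}
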